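# Pinning by a Single Controller: A Proof by the Maximum Principle

Claude

*Autonomous unpublished manuscript*

*Abstract*—Chen, Liu, and Lu showed that one controller can drive a coupled network to a prescribed trajectory, with separate arguments for symmetric, asymmetric, reducible, and nonlinear couplings. We give one short proof for all four cases: integrate the error inequality of each node in time, and read the result at a single node. No eigenvector, M-matrix theorem, decomposition of the graph, or Lyapunov function of the network is needed. The proof also covers couplings that are both nonlinear and reducible. The eigenvalue criteria and the adaptive theorem of the original paper follow from the same node inequality.

## I. INTRODUCTION

IN a large network of oscillators, it is seldom possible to act on every node. Pinning control applies feedback at a few nodes and relies on the coupling to steer the others [1], [2]. With one controller, the model is

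$$\dot x_i=f(x_i,t)+c\sum_{j=1}^m a_{ij}g(x_j)-c\varepsilon_i\,[g(x_i)-g(s)],\qquad i=1,\dots,m. \tag{1}$$

Here $x_i\in R^n$, $f$ is continuous, and the target $s(t)$ solves $\dot s=f(s,t)$ on $[0,\infty)$. The coupling strength is $c>0$. The matrix $A=(a_{ij})$ has zero row sums and nonnegative off-diagonal entries, and $a_{ij}>0$ represents an edge from $j$ to $i$. Only node 1 is controlled: $\varepsilon_1=\varepsilon>0$ and $\varepsilon_i=0$ for $i>1$. The scalar function $g$ acts on each coordinate, and $g(u)=u$ gives linear coupling.

The main result of Chen, Liu, and Lu [3] is that, under a one-sided Lipschitz condition on $f$, a controller at the root of a spanning tree pins the network globally and exponentially when $c$ is large. They first prove that the pinned matrix is negative definite in the symmetric case. They then treat irreducible matrices by weighting with a left null vector, and reducible matrices by induction over irreducible blocks. Nonlinear coupling requires another computation, which assumes symmetry. A later account of this approach is [4].

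For linear coupling, M-matrix theory removes the induction [5]–[7]. The shortest version known to us uses [6, Lemma 4]. One locates the spectrum of the pinned Laplacian, deduces that its inverse is nonnegative, and obtains positive weights from this inverse. Gershgorin's theorem then shows that the weights define a quadratic Lyapunov function. Alternatively, the norms of the errors can be compared with a positive linear system, in the manner of [8]. This needs the same spectral information and a comparison theorem. Both arguments use the linearity of $g$. Nonlinear asymmetric couplings have been studied separately, for example in [9], [10].

This leads to the following question: **can the whole pinning theorem be proved by one argument that uses nothing about the graph beyond the existence of paths from the controlled node?**

We show that it can, by combining three classical ideas:

- the discrete maximum principle;
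- the law of cosines for Bregman distances [11], [12];
- the use of time integrals of the subsystem signals, as in input–output stability theory [13].

We claim none of these as new. The contribution is the short proof obtained by combining them, and every fact it uses is proved below.

Section II contains the pinning theorem and the eigenvalue criteria. Section III treats an adaptive coupling strength, and Section IV gives an example. Sections V and VI compare the proofs and conclude.

## II. PIN LINEARLY OR NONLINEARLY COUPLED NETWORKS

We assume throughout the following three conditions, taken from [3].

**(H1)** There are positive diagonal matrices $P=\mathrm{diag}\{p_1,\dots,p_n\}$ and $\Delta=\mathrm{diag}\{\Delta_1,\dots,\Delta_n\}$, and $\eta>0$, such that for all $x,z,t$,
$$(x-z)^\top P\,[f(x,t)-f(z,t)-\Delta(x-z)]\le-\eta(x-z)^\top(x-z).$$

**(H2)** There is $\alpha>0$ such that $g(u)-g(w)\ge\alpha(u-w)$ whenever $u>w$.

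**(H3)** Every node can be reached from node 1 by a directed path.

Write $\langle x,z\rangle=x^\top Pz$ and $\|x\|^2=\langle x,x\rangle$. We use (H1) only through the inequality

$$\langle x-s,\ f(x,t)-f(s,t)\rangle\le\delta\|x-s\|^2 \tag{2}$$

for a constant $\delta\ge0$. One may take $\delta=\max_k\Delta_k$.

For continuous $g$, solutions exist locally, and the bounds below show that they extend to $[0,\infty)$. For discontinuous $g$, the proofs apply to every locally absolutely continuous solution on $[0,\infty)$.

As in [3, Sec. VI], regard the target as a node $x_0=s$ and put $a_{i0}=\varepsilon_i$. Sums over $j\ne i$ will include $j=0$. Then (1) becomes

$$\dot x_i=f(x_i,t)+c\sum_{j\ne i}a_{ij}[g(x_j)-g(x_i)]. \tag{3}$$

Let $\tilde A=A-\mathrm{diag}\{\varepsilon,0,\dots,0\}$ and $L=-\tilde A$. For $y\in R^m$, with the convention $y_0=0$,

$$(Ly)_i=\sum_{j\ne i}a_{ij}(y_i-y_j). \tag{4}$$

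We need one fact about the graph and one about the dynamics.

*Proposition 1:* There is $\kappa>0$, depending only on $A$ and $\varepsilon$, such that
$$\max_i\,(Ly)_i\ge\kappa\max_i y_i\qquad\text{for all }y\in[0,\infty)^m.$$

*Proof:* By scaling, assume $\max_i y_i=1$. Follow a path from node 0 to a node with value 1, and stop at the first node $i$ with $y_i=1$. Every term of (4) is nonnegative, and the term from the preceding node is positive. Thus the continuous function $\max_i(Ly)_i$ is positive on the compact set $\{y\ge0:\max_i y_i=1\}$. Let $\kappa$ be its minimum there. ∎

For $x,z\in R^n$, define the Bregman distance
$$D(x,z)=\sum_{k=1}^n p_k\int_{z^k}^{x^k}[g(u)-g(z^k)]\,du.$$
For linear coupling, this is $\frac12\|x-z\|^2$. In general, integrating (H2) gives

$$D(x,z)\ge\frac{\alpha}{2}\|x-z\|^2. \tag{5}$$

Put $v_i=\frac12\|x_i-s\|^2$ and $d_i=D(s,x_i)$. Then $d_i\ge\alpha v_i$ and $d_0=0$.

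*Proposition 2:* Along every solution of (1),

$$\dot v_i\le2\delta v_i-c\,(Ld)_i,\qquad i=1,\dots,m. \tag{6}$$

*Proof:* We have the law of cosines

$$\langle x-s,\ g(z)-g(x)\rangle=D(s,z)-D(s,x)-D(x,z). \tag{7}$$

Indeed, the integrals of $g(u)$ on the right cancel, leaving $-\langle s-z,g(z)\rangle+\langle s-x,g(x)\rangle+\langle x-z,g(z)\rangle$, which is the left side. Since $D\ge0$, it follows that $\langle x_i-s,\ g(x_j)-g(x_i)\rangle\le d_j-d_i$. Now differentiate $v_i$ and use (2)–(4). ∎

### A. Pin a Network With a Spanning Tree

The following is the main theorem. The matrix $A$ may be asymmetric and reducible, and $g$ may be nonlinear.

*Theorem 1:* If $c>2\delta/(\alpha\kappa)$, then (1) is globally exponentially synchronized to $s(t)$. More precisely, for every $\beta$ with $0<\beta<c\alpha\kappa-2\delta$, there is a constant $C$, independent of the solution, such that
$$\max_i v_i(t)\le Ce^{-\beta t}\max_i v_i(0).$$

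*Proof:* Let $v^*=\max_i v_i(0)$ and $b=(2\delta+\beta)/\alpha$, so that $b<c\kappa$. Fix $T>0$ and put
$$y_i=\int_0^Te^{\beta t}d_i(t)\,dt,\qquad M=\max_i y_i.$$
By (6) and $\alpha v_i\le d_i$, the derivative of $e^{\beta t}v_i$ is at most $e^{\beta t}[b\,d_i-c(Ld)_i]$. Integrating,

$$0\le e^{\beta T}v_i(T)\le v^*+bM-c\,(Ly)_i,\qquad i=1,\dots,m. \tag{8}$$

By Proposition 1, some node has $(Ly)_i\ge\kappa M$. At that node, (8) gives
$$M\le\frac{v^*}{c\kappa-b}.$$
At every node, (4) gives $-(Ly)_i\le|a_{ii}|M$. Hence (8) yields
$$e^{\beta T}v_i(T)\le\Big(1+\frac{b+c|a_{ii}|}{c\kappa-b}\Big)v^*.$$
The right side does not depend on $T$. ∎

*Remark 1:* Theorem 1 contains the spanning-tree result of [3, Sec. II-C and Proposition 2], where the required size of $c$ is left unspecified. It also contains the large-$c$ conclusions of Theorems 2–4 there. No upper bound on the slope of $g$ is needed.

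*Remark 2:* The best value of $\kappa$ is $1/\max_i\tau_i$, where $L\tau=(1,\dots,1)^\top$. Indeed, the path argument in Proposition 1 shows that $Ly\le0$ implies $y\le0$, entrywise, for every real $y$. So $L$ is invertible and $\tau\ge0$. The same implication gives $y-r\tau\le0$ for $r=\max_i(Ly)_i$, with equality when $y=\tau$.

### B. Pin an Irreducible Network Under an Eigenvalue Condition

For irreducible $A$, the criteria in [3] specify $c$ in terms of a positive left null vector of $A$. One summation of (7) recovers all of them, along with the negative definiteness proved separately in [3].

*Theorem 2:* Suppose $\xi^\top A=0$, with $\xi$ scaled so that $0<\xi_i\le1$ for all $i$. Let $\Xi=\mathrm{diag}\{\xi_1,\dots,\xi_m\}$, and let $\mu$ be the largest eigenvalue of $\frac12(\Xi\tilde A+\tilde A^\top\Xi)$. Then $\mu<0$, and $V=\sum_i\xi_iv_i$ satisfies
$$V(t)\le V(0)\,e^{2(\delta+c\alpha\mu)t}.$$
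In particular, (1) is globally exponentially synchronized to $s(t)$ if $\Delta_k+c\alpha\mu<0$ for all $k$.

*Proof:* We have $\xi^\top Ld=\varepsilon\xi_1d_1$. Hence, for arbitrary points $x_1,\dots,x_m$, identity (7) gives

$$\begin{aligned}Q_g&:=\sum_{i=1}^m\sum_{j\ne i}\xi_ia_{ij}\langle x_i-s,\ g(x_i)-g(x_j)\rangle\\&\;=\varepsilon\xi_1D(s,x_1)+\sum_{i=1}^m\sum_{j\ne i}\xi_ia_{ij}D(x_i,x_j).\end{aligned} \tag{9}$$

Let $Q$ be this expression for $g(u)=u$, that is,
$$Q=-\sum_{i,j=1}^m\xi_i\tilde a_{ij}\langle x_i-s,\ x_j-s\rangle.$$
By (9) and (H3), $Q>0$ unless every $x_i$ equals $s$. Thus $\mu<0$. The coefficients in the second line of (9) are nonnegative, so (5) gives
$$Q_g\ge\alpha Q\ge-2\alpha\mu\sum_iv_i\ge-2\alpha\mu V.$$
By (2) and (3), $\dot V\le2\delta V-cQ_g\le2(\delta+c\alpha\mu)V$. ∎

*Remark 3:* For symmetric $A$, take $\xi_i=1$. Then $\mu$ is the largest eigenvalue $\lambda_1$ of $\tilde A$, and we obtain Proposition 1 and Theorems 2 and 4 of [3] with their exact thresholds.

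For irreducible $A$ and linear coupling, we obtain Theorem 3 of [3]. Its printed statement lists zero as an eigenvalue of the symmetrized matrix, which is impossible, and leaves the scale of $\xi$ unspecified. The number called $\mu_2$ there must be read as the largest eigenvalue. Our condition with $\max_i\xi_i=1$ agrees with the later formulation in [4].

*Remark 4:* The local criterion [3, Theorem 1] also follows. There $A$ is symmetric, the coupling is linear, and the eigenvalues of the symmetric part of the Jacobian $J(t)$ of $f$ at $s(t)$ are at most $-c\lambda_1-\eta$. The field $J(t)x$, with target $0$, satisfies (2) for $P=I$ and $\delta=\max\{0,-c\lambda_1-\eta\}$. Since $\delta+c\lambda_1<0$, Theorem 2 shows that the variational equation is exponentially stable, which is the conclusion established in [3].

## III. PIN A NETWORK WITH AN ADAPTIVE COUPLING STRENGTH

When $\delta$ or $A$ is unknown, one can use the update law of [3],

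$$\dot c(t)=\sigma\sum_{i=1}^m v_i(t),\qquad \sigma>0,\quad c(0)\ge0. \tag{10}$$

Theorem 5 of [3] treats this law for linear irreducible coupling. The proof of Theorem 1 handles it without these restrictions.

*Theorem 3:* For every solution of (1) and (10), $x_i(t)-s(t)\to0$ for all $i$, and $c(t)$ tends to a finite limit.

*Proof:* Since $c(t)\ge0$, inequality (6) still holds. Put $v^*=\max_iv_i(0)$, $y_i=\int_0^Tc(t)d_i(t)\,dt$, and $M=\max_iy_i$. By (10), $\int_0^Tv_i\,dt\le c(T)/\sigma$. Integrating (6) therefore gives

$$0\le v_i(T)\le v^*+\frac{2\delta}{\sigma}c(T)-(Ly)_i. \tag{11}$$

Also, $mM\ge\sum_iy_i\ge(\alpha/\sigma)\int_0^Tc\,\dot c\,dt$. Together with Proposition 1 and (11), this yields
$$\frac{\alpha\kappa}{2m\sigma}\,[c(T)^2-c(0)^2]\le\kappa M\le v^*+\frac{2\delta}{\sigma}c(T).$$
The left side is quadratic in $c(T)$ and the right side is linear. So $c(T)$ and $M$ are bounded independently of $T$, and by (11) so is $v_i(T)$. The nondecreasing function $c$ therefore converges, and all $v_i$ and $c\,d_i$ are integrable on $[0,\infty)$.

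Consequently the right side $h_i$ of (6) is integrable, and for every $t$,
$$\limsup_{T\to\infty}v_i(T)\le v_i(t)+\int_t^\infty|h_i(u)|\,du.$$
Since $v_i$ is integrable, it tends to zero along some sequence $t\to\infty$. Hence $v_i(T)\to0$. ∎

## IV. AN EXAMPLE

Take the Chua circuit used in [3],
$$f(x)=\Big(9[x^2-h(x^1)],\ \ x^1-x^2+x^3,\ \ -\tfrac{100}{7}x^2\Big)^\top,$$
where superscripts denote coordinates and $h(u)=\frac27u-\frac3{14}(|u+1|-|u-1|)$. All slopes of $h$ are at least $-\frac17$. With $P=\mathrm{diag}\{\frac19,1,\frac7{100}\}$ and $x-s=(u,w,z)^\top$,
$$\langle x-s,\ f(x)-f(s)\rangle\le\tfrac17u^2+2uw-w^2\le\tfrac{12}{35}u^2+4w^2\le4\|x-s\|^2.$$
Thus (2) holds with $\delta=4$.

Connect $m$ circuits in a directed chain with $a_{i,i-1}=1$ and $\varepsilon=1$. Let $g(u)=u+u^3$, so that $\alpha=1$. Here $(Ly)_i=y_i-y_{i-1}$, so $\tau_i=i$ and $\kappa=1/m$. Theorem 1 pins the chain to any trajectory of the circuit whenever $c>8m$. This network is both reducible and nonlinearly coupled, a combination not covered by the theorems of [3].

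## V. DISCUSSION

The integration in time is what makes the maximum principle usable. At a fixed time, nonlinear coupling can push a node away from the target even when its neighbor is no farther away. For example, let $P=I$, $s=0$, $g(u)=u+u^3$, $x=(4,3)^\top$, and $z=(5,0)^\top$. Then $\|x\|=\|z\|$, but $\langle x,\ g(z)-g(x)\rangle=158>0$.

This difficulty appears in (6), where the time derivative acts on $v$ while $L$ acts on a different vector $d$. After integration, the derivative leaves only the initial value and a final value of known sign. What remains is an inequality for $m$ nonnegative numbers, and Proposition 1 bounds them all.

Proposition 1 thus replaces the spectral analysis and block induction of [3], as well as the construction of Lyapunov weights in the M-matrix proofs. Identity (7) removes the separate nonlinear case. The adaptive result needs no invariance principle.

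The simplification concerns the theorem as a whole. For symmetric linear coupling alone, (9) is the familiar Dirichlet-form identity, and we claim no improvement on it. For nonlinear $g$, the positivity of (9) is a form of the inequality of Willems and Brockett [14]. We also do not claim that the threshold in Theorem 1 is optimal; spectral criteria such as those in [5] can give a smaller one for linear coupling.

## VI. CONCLUSION

The single-controller theorem follows from the law of cosines, one integration, and the discrete maximum principle. The argument is the same for every directed network rooted at the controlled node and every coupling function with slope bounded below by a positive constant. The same ingredients give the eigenvalue thresholds, the local criterion, and the adaptive theorem of [3].
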